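\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{pg}[theorem]{}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Gdim}{G-dim}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dfb}{\mathsf{D}^{\mathrm f}_{\mathrm b}}
\newcommand{\ac}{\textup{(AC)}}

\begin{document}

\title{Auslander's condition and truncations of free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen and Holm proved that, over a left-noetherian ring $A$ with
Auslander's condition, a homologically finite complex $M$ with
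$\Ext_A^{\gg0}(M,M\oplus A)=0$ has finite projective dimension, equal
to the last degree in which $\Ext_A(M,A)$ is non-zero. We obtain the
finiteness and the equality together from one isomorphism, which
compares consecutive hard truncations of a free resolution. The same
argument gives a short proof of their theorem on G-dimension. That
proof avoids a faulty localization step and applies to all Noether
algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Eventual vanishing of cohomology passes easily along exact sequences,
but the degree where the vanishing starts tends to drift on the way.
Auslander's condition on a left-noetherian ring $A$ puts a limit on
this drift:
\begin{itemize}
\item[\ac] Each finitely generated $A$-module $M$ admits an integer
  $b_M\ge0$ such that $\Ext_A^{>b_M}(M,X)=0$ holds for all finitely
  generated $A$-modules $X$ with $\Ext_A^{\gg0}(M,X)=0$.
\end{itemize}
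Jorgensen and \c{S}ega \cite{JS} found finite dimensional algebras for
which the condition fails. Christensen and Holm \cite{CH} then studied
the rings for which it holds, and they verified the conjecture of
Auslander and Reiten \cite{AR} for these rings. A counterexample to
that conjecture for general Artin algebras has recently been announced
\cite{OAI}.

\begin{center}$***$\end{center}

The purpose of this note is to give a simpler proof of the main result
of Christensen and Holm, \cite[thm.~2.3]{CH}.

\begin{thmA}
Let $A$ be a left-noetherian ring with \ac, and let $M$ be an
$A$-complex whose total homology is finitely generated. If
$\RHom_A(M,M\oplus A)$ has bounded homology, then
\[
  \pd_A M=-\inf\RHom_A(M,A)<\infty .
\]
\end{thmA}

In particular, a finitely generated module $M$ with
$\Ext_A^{\gg0}(M,M)=0$ and $\Ext_A^{\ge1}(M,A)=0$ is projective; this
case is \cite[thm.~A]{CH}.

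The original proof maps a free resolution of $M$ to a truncated
injective resolution and analyzes the mapping cone by means of two
technical lemmas. The shortest earlier route that we know of has three
stages: a reduction to modules by Diveris and Purin \cite{DP}, a proof
for modules by Wei \cite{Wei}, and a separate computation of the
projective dimension once it is known to be finite.

The proof given here has one stage. Let $L$ be a resolution of $M$ by
finitely generated free modules, and suppose that
$\Ext_A^{>d}(M,A)=0$. Then
\begin{center}
\emph{the group $\Ext_A^i(M,L_{\ge v})$ is independent of $v$ in the
  range $i+v>d$.}
\end{center}
For $i\gg0$, this statement verifies the hypothesis in \ac. For $i=0$,
it turns the conclusion in \ac\ into the vanishing of the projection
$L\to L_{\ge d+1}$ in the derived category. Thus $M$ is a direct
summand of $L_{\le d}$, which gives both assertions in Theorem~A.

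The displayed statement is a form of dimension shifting, and playing
dimension shifting against \ac\ is an idea from \cite{CH} and
\cite{Wei}. The gain comes from shifting along all the hard
truncations of $L$, including those that are not resolutions of
modules. Appendix~A compares the proofs and gives further credits.

The argument applies not only to the identity of $M$, but to every
morphism $M\to N$ with $\Ext_A^{\gg0}(M,N)=0$. Taking $N$ of finite
injective dimension leads to the next result. A \emph{Noether algebra}
is a module-finite algebra over a commutative noetherian ring.

\begin{thmB}
Let $A$ be a Noether algebra, or a two-sided noetherian ring with a
dualizing complex. If $A$ has \ac, then each finitely generated
$A$-module $M$ with $\Ext_A^{\ge1}(M,A)=0$ is totally reflexive.
\end{thmB}

For commutative rings and for rings with a dualizing complex, this is
stated as \cite[thm.~C]{CH}. The proof given there in the commutative
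case passes to localizations. Soto Levins \cite[rmk.~5.5]{SL} has
pointed out that this step is invalid, since \ac\ does not localize
\cite{NSTV}; his own version \cite[thm.~5.4]{SL} is for local rings.
Theorem~B shows that the original statement is nevertheless true, and
it also covers all Artin algebras.

Section~1 fixes notation. Theorem~A is proved in Section~2 and
Theorem~B in Section~3. Neither proof invokes a result from \cite{CH}
or any other result about \ac.

\section{Prerequisites}

In all that follows, $A$ is a left-noetherian ring with opposite ring
$A^\circ$, and $A$-modules are left modules.

\begin{pg}\label{pg:complexes}
Differentials lower degrees by one, and $\Sigma$ is the suspension.
The numbers $\sup M$ and $\inf M$ are the supremum and infimum of the
degrees in which the complex $M$ has homology. We write $\D(A)$ for
the derived category and $\Dfb(A)$ for the full subcategory of
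complexes with finitely generated total homology. Each $M$ in
$\Dfb(A)$ is isomorphic in $\D(A)$ to a complex $L$ of finitely
generated free modules with $L_v=0$ for $v\ll0$; we call $L$ a
\emph{resolution} of $M$.

The terms of $L$ in degrees at most $v$ form a subcomplex $L_{\le v}$,
and we set $L_{\ge v}=L/L_{\le v-1}$. Let $\CC_v(L)$ be the cokernel
of $L_{v+1}\to L_v$. For $v\ge\sup M$, the complex $L_{\ge v}$ is a
resolution of $\Sigma^v\CC_v(L)$.
\end{pg}

\begin{pg}\label{pg:ext}
For complexes $M$ and $N$, set
\[
  \Ext_A^i(M,N)=\HH_{-i}\RHom_A(M,N)\cong\Hom_{\D(A)}(M,\Sigma^iN).
\]
Thus $-\inf\RHom_A(M,A)=\sup\{i\mid\Ext_A^i(M,A)\ne0\}$. The
projective dimension of $M$ in $\Dfb(A)$ has the usual description
\cite[thm.~2.4.P]{AF}:
\begin{equation}\label{eq:pd}
  \pd_AM=\sup\{\,i\mid \Ext_A^i(M,X)\neq0
  \text{ for some $A$-module }X\,\}.
\end{equation}
\end{pg}

\begin{pg}\label{pg:bound}
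An integer $b$ is an \emph{Auslander bound} for $M$ in $\Dfb(A)$ if
$\Ext_A^{\gg0}(M,X)=0$ implies $\Ext_A^{>b}(M,X)=0$ for every
finitely generated \emph{module} $X$. If $A$ has \ac, then every such
$M$ has an Auslander bound. Indeed, take a resolution $P$ of $M$ and
an integer $s\ge\sup M$. For $i>s$, the groups $\Ext_A^i(M,X)$ and
$\Ext_A^{i-s}(\CC_s(P),X)$ are both equal to $\HH_{-i}\Hom_A(P,X)$, so
one can take $b=s+b_{\CC_s(P)}$.
\end{pg}

\section{The Auslander--Reiten condition}

Both theorems rest on the following lemma. For Theorem~A one needs
only the case $N=M$.

\begin{lemma}\label{lem:factor}
Suppose that $A$ has \ac. Let $M$ and $N$ be in $\Dfb(A)$, let $L$ be
a resolution of $N$, and let $d$ be an integer. If
\[
  \Ext_A^{>d}(M,A)=0\qquad\text{and}\qquad\Ext_A^{\gg0}(M,N)=0,
\]
then every morphism $M\to N$ in $\D(A)$ factors through $L_{\le d}$.
\end{lemma}

\begin{proof}
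The projection $L_{\ge v}\to L_{\ge v+1}$ has kernel $\Sigma^vL_v$,
and $\Ext_A^{>d}(M,L_v)=0$ because $L_v$ is free of finite rank. The
long exact sequence therefore gives
\begin{equation}\label{eq:shift}
  \Ext_A^i(M,L_{\ge v})\cong\Ext_A^i(M,L_{\ge v+1})
  \qquad\text{whenever } i+v>d .
\end{equation}
Fix $w$ with $L=L_{\ge w}$, an Auslander bound $b$ for $M$, and an
integer $n$ larger than $w$, $b$, $d$, and $\sup N$. Then
$L_{\ge n}\simeq\Sigma^nC$, where $C=\CC_n(L)$ is finitely generated.

For $i\gg0$, the isomorphisms \eqref{eq:shift} with $w\le v<n$ yield
\[
  \Ext_A^{i+n}(M,C)\cong\Ext_A^i(M,L_{\ge n})\cong\Ext_A^i(M,N)=0 .
\]
Since $n>b$, it follows that $\Ext_A^n(M,C)=0$. For $i=0$, the
isomorphisms \eqref{eq:shift} with $d<v<n$ now yield
\[
  \Hom_{\D(A)}(M,L_{\ge d+1})\cong\Hom_{\D(A)}(M,L_{\ge n})
  \cong\Ext_A^n(M,C)=0 .
\]
As $L_{\ge d+1}=L/L_{\le d}$, every morphism $M\to L$ in $\D(A)$ lifts
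to $L_{\le d}$.
\end{proof}

The next result is Theorem~A.

\begin{theorem}\label{thm:main}
Suppose that $A$ has \ac. For every $M$ in $\Dfb(A)$ with
$\Ext_A^{\gg0}(M,M\oplus A)=0$ one has
\[
  \pd_AM=-\inf\RHom_A(M,A)<\infty .
\]
\end{theorem}

\begin{proof}
Let $L$ be a resolution of $M$, and let $d$ be any integer with
$\Ext_A^{>d}(M,A)=0$; such integers exist by assumption. By
Lemma~\ref{lem:factor}, the identity of $M$ factors through
$L_{\le d}$. For each module $X$, the group $\Ext_A^i(M,X)$ is thus a
direct summand of $\Ext_A^i(L_{\le d},X)$, which is zero for $i>d$.
Hence $\pd_AM\le d$. This proves $\pd_AM\le-\inf\RHom_A(M,A)<\infty$,
and taking $X=A$ in \eqref{eq:pd} gives the opposite inequality.
\end{proof}

\begin{remark}
The condition \ac\ was used only to provide an Auslander bound for
$M$. The lemma and the theorem therefore hold over any left-noetherian
ring, for each $M$ that has such a bound. This recovers
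\cite[thm.~5.2]{SL}.

The bound cannot be dispensed with. Schulz found a self-injective
finite dimensional algebra with a non-projective finitely generated
module $M$ such that $\Ext^{\gg0}(M,M)=0$; see \cite[sec.~1]{DP}. For
that module, the conclusion of Lemma~\ref{lem:factor} fails with $N=M$
and $d=0$.
\end{remark}

\section{Finiteness of G-dimension}

This section is devoted to Theorem~B, and $A$ is now two-sided
noetherian.

\begin{pg}\label{pg:tr}
A finitely generated $A$-module $M$ is \emph{totally reflexive} if it
is reflexive and
$\Ext_A^{\ge1}(M,A)=0=\Ext_{A^\circ}^{\ge1}(M^*,A)$, where
$(-)^*=\Hom_A(-,A)$. Equivalently, $M\cong\CC_0(T)$ for a complex $T$
of finitely generated free modules such that $T$ and $T^*$ are both
exact; cf.~\cite[thm.~(4.1.4)]{C}.
\end{pg}

\begin{pg}\label{pg:dc}
A dualizing complex for $A$, in the sense of \cite[def.~1.1]{CFH},
provides a bounded complex $I$ of $A$-bimodules with the following
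properties, which are all that we use. The terms of $I$ are injective
on each side, its homology is finitely generated on each side, and the
homothety $A\to\Hom_{A^\circ}(I,I)$ is a quasiisomorphism.
\end{pg}

The next lemma supplies the morphisms to which Lemma~\ref{lem:factor}
will be applied. It does not involve \ac.

\begin{lemma}\label{lem:detect}
Suppose that $A$ is a Noether algebra or has a dualizing complex. Let
$M$ be a finitely generated $A$-module and $x$ a non-zero element of
$M$. There exist a bounded complex $N$ of injective $A$-modules with
finitely generated homology and a morphism $\varphi\colon M\to N$ in
$\D(A)$ with $\HH_0(\varphi)(x)\ne0$.
\end{lemma}

\begin{proof}
Let $A$ be a module-finite algebra over a commutative noetherian ring
$R$. Choose a maximal ideal $\mathfrak m$ of $R$ that contains the
annihilator of $x$, and let $E$ be the injective hull of
$R/\mathfrak m$ over $R$. The map $Rx\to R/\mathfrak m\subseteq E$
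extends to an $R$-linear map $f\colon M\to E$ with $f(x)\ne0$. Being a
finitely generated submodule of $E$, the image of $f$ is killed by
some power $\mathfrak m^t$. Let $K$ be the Koszul complex over $R$ on
a finite set of generators of $\mathfrak m^t$, and set
\[
  N=\Hom_R(A\otimes_RK,E).
\]
This is a bounded complex of injective $A$-modules, concentrated in
degrees at most $0$. The homology of $A\otimes_RK$ is finitely
generated over $R$ and killed by $\mathfrak m^t$, so
$\HH(N)\cong\Hom_R(\HH(A\otimes_RK),E)$ has finite length over $R$.
The $A$-linear map $\varphi\colon M\to N_0=\Hom_R(A,E)$ given by
$\varphi(z)(a)=f(az)$ takes values in the submodule killed by
$\mathfrak m^t$, which is $\HH_0(N)$. It is thus a morphism of
complexes $M\to N$, and $\varphi(x)(1)=f(x)\neq0$.

Now let $I$ be as in \ref{pg:dc}, say with $I_v=0$ for $v>u$, and let
$P$ be a resolution of $M$. The $A^\circ$-complex
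$\Hom_A(P,I)\simeq\Hom_A(M,I)$ has bounded homology. Its homology in
any one degree is finitely generated, as it agrees with that of
$\Hom_A(P_{\le j},I)$ for $j\gg0$, and the latter complex is built
from finitely many shifts of $I$ by extensions. So $\Hom_A(P,I)$ has a
resolution $F$ over $A^\circ$, and in $\D(A)$ one has
\[
  M\simeq\Hom_{A^\circ}(I,I)\otimes_AP
  \cong\Hom_{A^\circ}(\Hom_A(P,I),I)\simeq\Hom_{A^\circ}(F,I).
\]
The middle map is evaluation; it is bijective because $I$ is bounded
and each $P_v$ is free of finite rank. Let $\varphi$ be this
isomorphism followed by the restriction map onto
\[
  N=\Hom_{A^\circ}(F_{\le u},I).
\]
The kernel $\Hom_{A^\circ}(F_{\ge u+1},I)$ of the restriction map lies
in negative degrees, so $\HH_0(\varphi)$ is injective. Finally, $N$ is
built from finitely many shifts of $I$ by extensions, so it is a
bounded complex of injective $A$-modules with finitely generated
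homology.
\end{proof}

\begin{theorem}\label{thm:g}
Suppose that $A$ has \ac, and that it is a Noether algebra or has a
dualizing complex. Each finitely generated $A$-module $M$ with
$\Ext_A^{\ge1}(M,A)=0$ is totally reflexive.
\end{theorem}

\begin{proof}
Given $x\ne0$ in $M$, take $\varphi\colon M\to N$ as in
Lemma~\ref{lem:detect} and a resolution $L$ of $N$. Since $N$ is a
bounded complex of injective modules, one has $\Ext_A^{\gg0}(M,N)=0$.
By Lemma~\ref{lem:factor}, the morphism $\varphi$ factors through
$L_{\le0}$. Passing to homology gives an $A$-linear map
\[
  M\longrightarrow\HH_0(L_{\le0})\subseteq L_0
\]
that does not vanish on $x$. As $L_0$ is free, some element of $M^*$
does not vanish on $x$.

Consequently, generators $f_1,\dots,f_r$ of the $A^\circ$-module $M^*$
define an exact sequence $0\to M\to A^r\to M'\to0$. The induced map
$(A^r)^*\to M^*$ is surjective, so the long exact sequence gives
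$\Ext_A^{\ge1}(M',A)=0$. The construction can thus be repeated with
$M'$, and so on. It yields an exact sequence
\[
  0\to M\to T_{-1}\to T_{-2}\to\cdots
\]
in which each $T_v$ is free of finite rank, and which stays exact
under $(-)^*$. Splice it with a resolution $\cdots\to T_1\to T_0$ of
$M$. Since $\Ext_A^{\ge1}(M,A)=0$, the result is a complex $T$ as in
\ref{pg:tr}.
\end{proof}

\begin{remark}
The version for complexes, \cite[thm.~4.4]{CH}, follows: for $A$ as in
Theorem~\ref{thm:g} and $M$ in $\Dfb(A)$, one has
\[
  \Gdim_AM=-\inf\RHom_A(M,A).
\]
Over any two-sided noetherian ring, this equality holds when
$\Gdim_AM$ is finite, that is, when $M$ is isomorphic in $\D(A)$ to a
bounded complex of totally reflexive modules; see
\cite[thm.~3.1 and prop.~3.8]{CFH}. So it suffices to show that
$\Gdim_AM$ is finite if $\Ext_A^{\gg0}(M,A)=0$. Let $P$ be a
resolution of $M$. For $s\gg0$, the identification in \ref{pg:bound}
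gives $\Ext_A^{\ge1}(\CC_s(P),A)=0$, so $\CC_s(P)$ is totally
reflexive. The complex
$0\to\CC_s(P)\to P_{s-1}\to P_{s-2}\to\cdots$ is then as required.
\end{remark}

\appendix
\section{Earlier proofs}

\begin{pg}
The proof of Theorem~A in \cite{CH} uses a free resolution and an
injective resolution of $M$. One lemma \cite[lem.~1.4]{CH} gives
vanishing of Ext between the cokernels of the former and the cycles of
the latter. Another \cite[lem.~2.1]{CH} uses \ac\ to spread this
vanishing along an exact complex, and it is applied to a mapping cone.
The value of $\pd_AM$ is obtained by reference to a further argument.
The recent proof of \cite[thm.~5.2]{SL} follows the same course.
Section~2 needs neither of the two lemmas, no injective resolution,
and no analysis of a cone.
\end{pg}

\begin{pg}
A shorter proof than the original one can be assembled from the
literature as follows.
\begin{enumerate}
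\item Replace $M$ by a high syzygy module $C$. Prove in turn that
  $\Ext_A^{\gg0}(M,C)$, $\Ext_A^{\gg0}(C,C)$, and $\Ext_A^{\gg0}(C,A)$
  vanish, and that finiteness of $\pd_AC$ passes back to $M$
  \cite[prop.~3.3 and thm.~3.4]{DP}.
\item Show that $\Ext_A^{\gg0}(C,\Omega^jC)=0$ for all syzygies
  $\Omega^jC$ of $C$. Apply \ac, and shift in the first variable to
  get $\Ext_A^1(\Omega^mC,\Omega^{m+1}C)=0$ for $m=b_C$. Conclude that
  $\Omega^mC$ is projective \cite[thm.~2.11]{Wei}.
\item Knowing that $\pd_AM$ is finite, show that it is detected by
  $\Ext_A(M,A)$, as in the proof of \cite[prop.~(2.3.10)]{C}.
\end{enumerate}
Section~2 keeps the first of the three vanishing statements in (1),
the application of \ac, and a shift in the first variable, which is
\ref{pg:bound}. The other two statements in (1), the return from $C$
to $M$, and the second round of syzygies in (2) disappear. So does
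(3), because the isomorphism \eqref{eq:shift} that proves the one
remaining vanishing statement also brings the factorization down to
the exact degree.

When $M$ is a module, the group that \ac\ annihilates in our proof is
$\Ext_A^n(M,\Omega^nM)$, as in Wei's. We therefore claim no novelty
for the finiteness of $\pd_AM$ in that special case. The
simplification concerns the full theorem, for complexes and with the
value of $\pd_AM$.
\end{pg}

\begin{pg}
Dimension shifting in the second variable is combined with an
Auslander bound in \cite[lem.~2.1]{CH} and \cite[thm.~2.9]{Wei}, and,
for complexes of finite G-dimension, in \cite[thm.~4.2]{SL}. Hard
truncations serve as syzygies of complexes in \cite{DP} and
\cite{Wei2}, and the observation in \ref{pg:bound} is a variant of
\cite[lem.~3.3]{SL}. Huneke and Jorgensen \cite[sec.~5]{HJ} relate
vanishing of Ext over Gorenstein local rings to factorization through
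free modules, which is a precursor of Lemma~\ref{lem:factor}.

In Section~3, the use of the Matlis dual of a Koszul complex is taken
from the proof of \cite[thm.~4.4]{CH}. There it is fed into a tensor
evaluation isomorphism \cite[lem.~4.1]{CH}, which is not needed here.
The passage from torsionless to totally reflexive modules, in the
second paragraph of the proof of Theorem~\ref{thm:g}, is a known
argument; see Ringel and Zhang \cite{RZ} and Dey, Liu, and Lu
\cite{DLL}.
\end{pg}

\end{document}
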